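\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\CC{\mathbb C}
\newcommand\g{\mathfrak g}
\newcommand\gl{\mathfrak{gl}}
\newcommand\E{\mathcal E}
\newcommand\D{\mathcal D}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ev{\operatorname{ev}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Sec[1]{\bigskip\bigskip\noindent #1\par\nobreak\medskip}
\newcommand\Par{\par\medskip\noindent}
\newcommand\Stat[1]{\par\bigskip\noindent #1\par\nobreak\smallskip}
\newcommand\Pf{\par\medskip\noindent\underline{Proof}: }
\newcommand\QED{\hfill Q.E.D.\par}

\begin{document}

\title[DEFORMATIONS OF $U(\gl_r(W))$]{ON THE DEFORMATIONS OF THE ENVELOPING ALGEBRA OF MATRIX DIFFERENTIAL OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W$ be the Weyl algebra of rank $n$. We classify the formal deformations of the enveloping algebra $U(\gl_r(W))$, for all $n,r\geq 1$. If $n\geq 2$, this algebra is rigid. If $n=1$, every deformation is obtained from the deformed double current algebra by a unique central substitution of the parameter. K.~Costello proved this for deformations which extend compatibly to all the superalgebras $\gl_{r+R|R}$, and the case of a fixed $r$ remained open. The main step is a general theorem: for an associative algebra $A$ without PI quotient, the Lie cohomology of $A$ with values in an $A^{\otimes N}$-bimodule is computed by the Lie homology of $A$ and the Hochschild cohomology of the twists of this bimodule by permutations.
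\end{abstract}

\maketitle

\noindent{\bf INTRODUCTION}
\medskip

Let $W$ be the Weyl algebra of rank $n$ over $\CC$, let $\g=\gl_r(W)$ be the Lie algebra of $r\times r$ matrix differential operators, and let $U$ be its enveloping algebra. The identity matrix is a central element of $\g$, which we denote by $z$. When $n=1$, the algebra $U$ has a well known deformation $\D$, the deformed double current algebra. Algebras of this kind were introduced by N.~Guay [11]. They can be constructed as limits of spherical Cherednik algebras ([7], [12], [9]), and they are the algebras of operators on a large stack of M2-branes ([5], [9]). The problem is to decide whether $U$ has any other deformation, and so, first of all, to find the Hochschild cohomology space $HH^2(U)$. It is of particular interest in twisted holography, where the two sides of the duality give two deformations of $U$, and one of them can only be recognized through a uniqueness theorem.

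Two partial answers are known:

\Par (1) K.~Costello [5] replaces $\gl_r$ by $\gl_{r+R|R}$ and lets $R$ tend to infinity. Using a version of the Loday--Quillen--Tsygan theorem ([14], [19]), he shows that the limit of the spaces $HH^2$ is free of rank one over $\CC[z]$. This classifies the deformations which belong to a compatible sequence indexed by $R$. He stresses the difficulty of computing $HH^2(U)$ itself for small $r$, especially for $r=1$.

\Par (2) For $r=1$, P.~Etingof, D.~Kalinov and E.~Rains [7] determine, partly by computer, the filtered deformations of the enveloping algebra of the Poisson algebra $\CC[p,q]$ in which the Hamiltonians of degree $\leq2$, and their action on the generators, are not deformed.

\medskip
Taking $r$ large does not solve the problem. Indeed $U$ is the sum of all the $\g$-modules $S^N\g$, and the range in which classical invariant theory computes their cohomology depends on $N$.

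In this paper we solve the problem for every $r$ and every $n$, with no condition of grading, filtration or symmetry on the deformations. The contents and the results are as follows.

\Par (1) In sections 1 and 2, $A$ is a unital $\CC$-algebra {\it without PI quotient}: no nonzero quotient of $A$ satisfies a polynomial identity. By Kaplansky's theorem, this holds if $A$ is simple and infinite dimensional over its center, for instance if $A=M_r(W)$. Let $\g$ be $A$ with the commutator bracket, $B=A^{\otimes N}$, and
\[\Delta:\g\to B,\qquad \Delta(x)=\sum_{i=1}^N 1^{\otimes i-1}\otimes x\otimes 1^{\otimes N-i}.\]
A $B$-bimodule $M$ is a $\g$-module by $x\cdot m=[\Delta(x),m]$. For $\sigma$ in the symmetric group $\Sigma_N$, let $M_\sigma$ be $M$ with the right action $m\cdot b=m\,\sigma(b)$. All the $M_\sigma$ give the same $\g$-module, so each Hochschild cocycle $C\in Z^j(B,M_\sigma)$ has a restriction $R(C)\in Z^j(\g,M)$:
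\[R(C)(x_1,\dots,x_j)=\sum_{\pi\in\Sigma_j}\epsilon(\pi)\,C(\Delta x_{\pi(1)},\dots,\Delta x_{\pi(j)}).\]

\Stat{THEOREM 1}
{\it Let $A$ be an algebra without PI quotient. For every $N\geq1$ and every $B$-bimodule $M$, there is a natural isomorphism
\[H^k(\g,M)\simeq\bigoplus_{i+j=k}\ \bigoplus_{\sigma\in\Sigma_N}\Hom\big(H_i(\g),H^j(B,M_\sigma)\big).\]
On the summands with $i=0$, it is given by the restriction $R$.}

\medskip
For $N=1$ and matrices of large size, a formula of this type is due to T.~Goodwillie [10]; it is used in this form in higher spin theory [17]. In degree one, statements of this type belong to the theory of functional identities [3], whose principle is that non standard solutions can only exist in the presence of polynomial identities. Our proof makes this principle work in all degrees. We build a complex of $A$-modules whose exactness implies the theorem. A homotopy coming from the Koszul complex of a generic bilinear form then shows that $A$ acts on each homology space through a PI quotient.

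\Par (2) In section 3, we prove that the Lie algebra $\gl_r(W)$ is finitely presented. This is what allows us to treat cocycles whose values have unbounded degree in $U$.

\Par (3) In section 4, we combine these results with the cohomology of the twisted bimodules of the Weyl algebra ([1], [15]). We denote by $\ell(\lambda)$ the number of parts of a partition $\lambda$.

\Stat{THEOREM 2}
{\it Let $\g=\gl_r(W)$, with $n,r\geq1$.

(1) $H^1(\g)=H^2(\g)=0$, and $H^k(\g,S^N\g)\simeq\bigoplus_{\lambda\vdash N}H^{k-2n(N-\ell(\lambda))}(\g)$ for all $k,N$.

(2) $HH^0(U)=\CC[z]$ and $HH^1(U)=0$.

(3) If $n\geq2$, then $HH^2(U)=0$, so every formal deformation of $U$ is trivial.}

\Par (4) In section 5, we take $n=1$. We recall the construction of $\D$, with deformation parameter $c$, and we compute its leading cocycle $\kappa$. Given $f\in\hbar\,\CC[z][[\hbar]]$, the substitution $c=f$ gives a formal deformation $\D_f$ of $U$.

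\Stat{THEOREM 3}
{\it Let $n=1$ and $r\geq1$.

(1) $HH^2(U)$ is the free $\CC[z]$-module generated by $\kappa$.

(2) Every formal deformation of $U$ is equivalent to $\D_f$, for one and only one $f\in\hbar\,\CC[z][[\hbar]]$.}

\medskip
Here a formal deformation is an associative $\CC[[\hbar]]$-bilinear product on $U[[\hbar]]$ which reduces to the product of $U$, and an equivalence is an isomorphism which reduces to the identity.

\Sec{(1) THE KOSZUL COMPLEX OF A GENERIC BILINEAR FORM}

\noindent(1.1) Let $I$ and $J$ be disjoint infinite sets of indices. Let $\E$ be the free supercommutative algebra on even generators $t_{ij}$, $y_j$ and odd generators $\xi_i$ ($i\in I$, $j\in J$), and let
\[\partial=\sum_{i,j}t_{ij}\,\frac{\partial}{\partial\xi_i}\,\frac{\partial}{\partial y_j}.\]
Let $\E_d$ be the part of $\E$ of degree $d$ in the $\xi$'s and of degree $d$ in the $y$'s. One has $\partial^2=0$ and $\partial\E_d\subset\E_{d-1}$. This is the Koszul dual form of the complex which computes the syzygies of matrices of rank one [13]; we shall not need its homology.

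The {\it degree of a monomial in an index} is the number of occurrences of this index. It is preserved by $\partial$. If $E$ and $F$ are the vector spaces with bases $I$ and $J$, then $\E=S(E\otimes F)\otimes\Lambda E\otimes SF$, and $\partial$ commutes with $GL(E)\times GL(F)$.

\Stat{(1.2) LEMMA}
{\it Let $d\geq0$ and $m=(d+1)(2d+1)$. Fix distinct indices $i_1,\dots,i_m\in I$ and $j_1,\dots,j_m\in J$, called auxiliary. There exist an element
\[f=\sum_{\sigma\in\Sigma_m}f_\sigma\prod_{s=1}^m t_{i_{\sigma(s)}j_s},\qquad f_\sigma\in\CC,\]
with $f_\sigma\neq0$ for at least one $m$-cycle $\sigma$, and an operator $h$ on $\E$, such that:

(1) $h$ is $\CC[t]$-linear, maps each $\E_e$ into $\E_{e+1}$, and commutes with the permutations of the non auxiliary indices of $I$ and of $J$. It raises by one the degree in each auxiliary index, and preserves the degree in the other indices.

(2) On $\E_d$, the operator $\partial h+h\partial$ is the multiplication by $f$.}

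\Pf Choose subsets $I_0\subset I$ and $J_0\subset J$ with $d+1$ elements. Let $D$ be the determinant of $(t_{ij})_{i\in I_0,j\in J_0}$, let $C_{ij}$ be the cofactor of $t_{ij}$, and let $w=\sum C_{ij}\xi_iy_j$. The Leibniz rule gives
\[\theta:=\partial w+w\partial=(d+1)D+\sum C_{ij}t_{ib}\,y_j\frac{\partial}{\partial y_b}-\sum C_{ij}t_{aj}\,\xi_i\frac{\partial}{\partial\xi_a},\]
where $i\in I_0$, $j\in J_0$, $a\in I$, $b\in J$. After inverting $D$, we write this as $\theta=D(d+1+N_y-N_\xi)$. The derivation $N_y$ fixes $y_b$ for $b\in J_0$, and sends every $y_b$ into the $\CC[t][D^{-1}]$-span of these. So it extends a projector, and the same is true of $N_\xi$. Therefore $N_y$ and $N_\xi$, which commute, are diagonalizable on $\E_d[D^{-1}]$ with eigenvalues in $\{0,\dots,d\}$. Since $\E_d$ is free over $\CC[t]$, we obtain
\[\prod_{s=1}^{2d+1}(sD-\theta)=0\quad\text{on }\E_d.\]
Thus $D^{2d+1}=\theta\,\Pi(\theta,D)$ on $\E_d$, where $\Pi$ is a homogeneous polynomial of degree $2d$. As $\theta$ and $D$ commute with $\partial$, the operator $h_0=w\,\Pi(\theta,D)$ satisfies
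\[D^{2d+1}=\partial h_0+h_0\partial\quad\text{on }\E_d.\tag{1.2.1}\]

Now $D$ and $w$ depend multilinearly on the vectors of $I_0$ and $J_0$. By invariance of $\partial$, (1.2.1) remains true if these vectors are replaced by any linearly independent $u_0,\dots,u_d\in E$ and $v_0,\dots,v_d\in F$. Both sides are then homogeneous of degree $2d+1$ in each vector. Divide $i_1,\dots,i_m$ into $d+1$ groups of $2d+1$, and take for $u_a$ a general linear combination of the $a$-th group. Do the same for the $v_a$. Let $f$ and $h$ be the coefficients, in $D^{2d+1}$ and $h_0$, of the product of the $2m$ scalars which occur in these combinations.

Then (2) holds. The operator $h$ is a linear combination of products of $\partial$ and of multiplications by elements involving only auxiliary indices, and (1) follows. Finally $f\neq0$, since it is the complete polarization of $D^{2d+1}$. Applying to $f$ and $h$ a permutation of $i_1,\dots,i_m$, we can move a nonzero coefficient of $f$ to an $m$-cycle.\QED

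\Sec{(2) LIE COHOMOLOGY OF AN ALGEBRA WITHOUT PI QUOTIENT}

\noindent(2.1) In this section $A$ is an algebra without PI quotient, and $\g$, $B$, $\Delta$ are as in Theorem 1. For $N\geq0$, let $K^N=B\otimes\Lambda\g\otimes B$, with differential
\[
\begin{split}
b\otimes x_1\wedge\dots\wedge x_q\otimes b'\ \longmapsto\ &\sum_i(-1)^{i-1}\big(b\Delta(x_i)\otimes X_i\otimes b'-b\otimes X_i\otimes\Delta(x_i)b'\big)\\
&+\sum_{i<j}(-1)^{i+j}\,b\otimes[x_i,x_j]\wedge X_{ij}\otimes b'.
\end{split}\tag{2.1.1}
\]
Here $X_i$ (resp. $X_{ij}$) is the exterior product with $x_i$ (resp. $x_i$ and $x_j$) omitted. This is a complex of free $B$-bimodules, and $\Hom_{\rm bimod}(K^N,M)$ is the Chevalley--Eilenberg complex of the $\g$-module $M$. The complex $K^0=\Lambda\g$ computes $H_\bullet(\g)$. Since $\Delta(x)$ is $\Sigma_N$-invariant, there is a chain map
\[\pi_N:K^N\to\bigoplus_{\sigma\in\Sigma_N}\Lambda\g\otimes B_\sigma,\qquad \pi_N(b\otimes X\otimes b')=\big(X\otimes b\,\sigma(b')\big)_\sigma.\]

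\Stat{(2.2) PROPOSITION}
{\it The map $\pi_N$ is a quasi-isomorphism, for every $N$.}

\medskip
The proof occupies (2.3)--(2.6). As in the theory of trace identities [16], we read a permutation as a product of a word and of some traces. All the traces will be given the value $0$.

\Par(2.3) Let $N\geq1$. Fix distinct indices $\alpha_1,\dots,\alpha_N\in J$, called {\it sources}, and $\beta_1,\dots,\beta_N\in I$, called {\it sinks}. A {\it letter} is a triple $(i,a,j)\in I\times A\times J$; it has left end $i$, label $a$ and right end $j$. A {\it diagram} $(\mu,\ell)$ consists of:

\smallskip
$\bullet$ a finite set $\ell$ of letters, whose ends are distinct from each other and from the sources and sinks;

$\bullet$ a monomial $\mu\in\E$, of degree $1$ in each of these ends, in each source and in each sink, and of degree $0$ in all the other indices.

\smallskip
Such a monomial lies in some $\E_d$. We read a factor $t_{ij}$ of $\mu$ as ``$j$ is followed by $i$''. The diagram then splits into closed loops of letters and {\it strands}. A strand starts at a source or at the index of a factor $\xi$, and stops at a sink or at the index of a factor $y$. There are four kinds of strands: {\it free} (from $\xi$ to $y$), {\it initial} (from a source to $y$), {\it final} (from $\xi$ to a sink), and {\it through} (from a source to a sink). A strand which is not free may contain no letter. The {\it value} of a strand is the ordered product of its labels, the empty product being $1$. Let
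\[T=\bigoplus_\tau A^{\otimes|\tau|}\otimes K^{N-|\tau|},\]
where $\tau$ runs over the bijections from a set of sources onto a set of sinks, and $|\tau|$ is the cardinality of these sets. We give to the elements with $q$ exterior factors the degree $q+N-|\tau|$.

We define $\ev(\mu,\ell)\in T$ as follows. It is $0$ if there is a loop. Otherwise, the through strands define a bijection $\tau$. Let $x_1,\dots,x_q$ be the values of the free strands, in any order. Let $a$, $b$, $b'$ be the tensor products of the values of the through, initial and final strands, ordered by their sources for $a$ and $b$, and by their sinks for $b'$. Then
\[\ev(\mu,\ell)=\pm\,a\otimes(b\otimes x_1\wedge\dots\wedge x_q\otimes b').\]
The sign is that of the permutation which puts the factors $\xi$ of $\mu$ in the following order: those of the free strands, then those of the final strands. We extend $\ev$ linearly in $\mu$. It is unchanged by the following moves:

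\smallskip
(M1) Renaming the ends of the letters.

(M2) Erasing a factor $t_{i'j}$ which joins two distinct letters $(i,a,j)$ and $(i',a',j')$, and replacing them by $(i,aa',j')$.

(M3) Erasing a letter with label $1$ together with a factor $t$ which joins it to a source (resp. a sink). The source (resp. the sink) takes the place in $\mu$ of the other end of this letter.

\smallskip
These moves and their inverses transform any diagram without loop into a diagram with exactly one letter on each strand, labelled by the value of the strand. It follows that:

\Par(2.3.1) {\it A function on diagrams which is linear in $\mu$ and in each label, is invariant under the moves, and vanishes on diagrams with a loop, factors through a unique linear map on $T$.}

\medskip
This remains true if finitely many indices are forbidden as ends of letters.

\Par(2.4) The operator $\partial$ is $\CC[t]$-linear and commutes with the permutations of indices. So (2.3.1) applies to $\ev(\partial\mu,\ell)$, and defines a differential $\partial$ on $T$. It joins, in all possible ways, a strand stopping at a factor $y$ to a strand starting at a factor $\xi$. Joining a free strand to itself gives $0$. The other cases are:

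\smallskip
$\bullet$ the free strands $x_i$ and $x_j$ ($i<j$), in both orders: this gives $(-1)^{i+j}[x_i,x_j]\wedge X_{ij}$;

$\bullet$ an initial strand followed by $x_i$: the sign is $(-1)^{i-1}$;

$\bullet$ $x_i$ followed by the $s$-th final strand: the sign is $(-1)^{q+s-1}(-1)^{q+s-1-i}=(-1)^i$, the second factor coming from the reordering of the $\xi$'s;

$\bullet$ an initial strand followed by the $s$-th final strand: the sign is $(-1)^{q+s-1}$.

\smallskip
So $\partial=\partial'+\partial''$, where $\partial'$ is the differential (2.1.1) on each summand of $T$, and $\partial''$, given by the last case, raises $|\tau|$ by one.

\Stat{(2.5) LEMMA}
{\it The complex $T$ is exact.}

\Pf Let $A$ act on $T$ by multiplying on the left the value of the strand which starts at $\alpha_1$. This action is unital. It commutes with $\partial$, which can only extend this strand on the right.

Fix $d$, and take $f$ and $h$ as in (1.2), with auxiliary indices different from the sources and sinks. Let $a_1,\dots,a_{m-1}\in A$ and $a_m=1$, and let $\ell'$ be the set of letters $(i_s,a_s,j_s)$, $1\leq s\leq m$. Let $\varepsilon$ be the automorphism of $\E$ which exchanges the indices $\alpha_1$ and $j_m$. For a diagram $(\mu,\ell)$ which does not involve the auxiliary indices, set
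\[H(\mu,\ell)=\ev\big(\varepsilon(h\mu),\ \ell\cup\ell'\big).\]
This makes sense by (1.2)(1). The operator $h$ is $\CC[t]$-linear and commutes with the permutations of the non auxiliary indices. So $H$ vanishes on diagrams with a loop, and a move on $(\mu,\ell)$ induces the same move on each term of $(\varepsilon(h\mu),\ell\cup\ell')$. The only exception is (M3) at the source $\alpha_1$. That move induces (M2), applied to $(i_m,1,j_m)$ and to the erased letter, followed by (M1). By (2.3.1), $H$ defines a linear operator on $T$. By (1.2)(2), if $\mu\in\E_d$,
\[(\partial H+H\partial)\ev(\mu,\ell)=\ev\big(\varepsilon(f)\,\varepsilon(\mu),\ \ell\cup\ell'\big).\]

Consider the term of $\varepsilon(f)$ of index $\sigma$. In this term, $\alpha_1$ is followed by the letter of $\ell'$ numbered $\sigma(m)$, and for $s<m$ the letter $s$ is followed by the letter $\sigma(s)$. In $\varepsilon(\mu)$, the letter $m$ is followed by the strand which started at $\alpha_1$ in $\mu$. If $\sigma$ is not an $m$-cycle, there is a loop. Hence $\partial H+H\partial$ is, on $T_d$, the action of
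\[P(a_1,\dots,a_{m-1})=\sum_{\sigma\ m\text{-cycle}}f_\sigma\ a_{\sigma(m)}a_{\sigma^2(m)}\cdots a_{\sigma^{m-1}(m)}.\]
Distinct $m$-cycles give distinct monomials, so $P$ is a nonzero noncommutative polynomial. The quotient of $A$ by the annihilator of the module $H_d(T)$ satisfies the identity $P$. This quotient is therefore zero, and $H_d(T)=0$.\QED

\Par(2.6) We prove (2.2) by induction on $N$; $\pi_0$ is the identity. For $N\geq1$, let
\[T'=\bigoplus_{\sigma}\Lambda\g\otimes\Lambda(\eta_1,\dots,\eta_N)\otimes A^{\otimes N},\]
where $\sigma$ runs over the bijections from all the sources onto all the sinks. Its differential is that of the tensor product of $K^0$ and of $\big(\Lambda(\eta),\sum_l\partial/\partial\eta_l\big)$. The second factor is exact, so $T'$ is exact.

Define $\pi:T\to T'$ on the summand $\tau$ as a sum over the $\sigma$ which extend $\tau$. In the term $\sigma$, we keep the free strands and the through strands, we join each initial strand to the final strand prescribed by $\sigma$, and we insert the ordered product of the $\eta_l$ such that $\beta_l$ is not in the image of $\tau$.

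The map $\pi$ transforms $\partial'$ into the differential of $K^0$, because the $\pi_{N-|\tau|}$ are chain maps. It transforms $\partial''$ into $(-1)^q\sum_l\partial/\partial\eta_l$. Indeed, given $\beta_l$ outside the image of $\tau$, to choose a source for $\beta_l$ and then to complete the bijection is the same as to choose an extension $\sigma$ of $\tau$; the signs agree by (2.4). So $\pi$ is a chain map.

Filter $T$ by $|\tau|$, and $T'$ by $N$ minus the degree in $\eta$. The graded map of $\pi$ is the direct sum, over all $\tau$, of the maps ${\rm Id}\otimes\pi_{N-|\tau|}$. By induction, $\pi$ is a quasi-isomorphism between the subcomplexes corresponding to $|\tau|\geq1$. Since $T$ and $T'$ are exact, the map induced on the quotients by these subcomplexes is a quasi-isomorphism as well. This map is $\pi_N$.\QED

\Par(2.7) \underline{Proof of Theorem 1}: Let ${\mathcal B}$ be the bar resolution of $B$, and let ${\mathcal B}_\sigma$ be the same complex with the right action twisted by $\sigma$. It is a free resolution of $B_\sigma$. Antisymmetrization ([4], Ch.~XIII) gives chain maps of bimodules $K^N\to{\mathcal B}_\sigma$:
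\[b\otimes x_1\wedge\dots\wedge x_q\otimes b'\longmapsto\sum_{\pi\in\Sigma_q}\epsilon(\pi)\ b\otimes\Delta x_{\pi(1)}\otimes\dots\otimes\Delta x_{\pi(q)}\otimes\sigma(b').\]
The coproduct of $\Lambda\g$ gives a chain map $K^N\to\Lambda\g\otimes K^N$. By composition, we obtain
\[K^N\longrightarrow\bigoplus_{\sigma\in\Sigma_N}\Lambda\g\otimes{\mathcal B}_\sigma.\tag{2.7.1}\]
This map lifts $\pi_N$. By (2.2), it is a quasi-isomorphism of complexes of free bimodules which are bounded below, hence a homotopy equivalence. We apply $\Hom_{\rm bimod}(\bullet,M)$. The left hand side gives $H^\bullet(\g,M)$. The summand $\sigma$ gives $\Hom(\Lambda\g,C^\bullet(B,M_{\sigma^{-1}}))$, whose cohomology is $\Hom(H_\bullet(\g),H^\bullet(B,M_{\sigma^{-1}}))$. On the direct summand $\Lambda^0\g$, the transpose of (2.7.1) is $R$.\QED

\Par(2.8) The group $\Sigma_N$ acts on both sides of (2.7.1), through its action on $B$ and by conjugation on the index $\sigma$, and (2.7.1) is equivariant. Take $M=B$, which is the $\g$-module $\g^{\otimes N}$. Passing to invariants, we get
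\[H^\bullet(\g,S^N\g)\simeq\Hom\Big(H_\bullet(\g),\ \big(\bigoplus_\sigma H^\bullet(B,B_\sigma)\big)^{\Sigma_N}\Big).\tag{2.8.1}\]
The second argument of $\Hom$ is the Hochschild cohomology of the smash product $\Sigma_N*A^{\otimes N}$.

\Sec{(3) FINITE PRESENTATION OF $\gl_r(W)$}

\noindent(3.1) From now on, $A=M_r(W)$ and $\g=\gl_r(W)$. Let $V$ be the symplectic space spanned by the generators $p_i,q_i$ of $W$, with $[p_i,q_i]=1$. We identify $W$ with $SV$ by symmetrization, and filter the Lie algebra $\g$ by
\[F_{-1}=0,\qquad F_d=({\rm Id}\otimes S^{\leq d+2}V)\oplus(\mathfrak{sl}_r\otimes S^{\leq d}V)\quad(d\geq0).\]
Then $\gr\g=F_0\oplus L$, where $F_0$ is finite dimensional and $L$ is the ideal
\[L=\bigoplus_{d\geq1}L_d,\qquad L_d=S^{d+2}V\oplus(\mathfrak{sl}_r\otimes S^dV).\]
Its brackets are $[f,g]=\{f,g\}$, $[f,Y\otimes g]=Y\otimes\{f,g\}$ and $[X\otimes f,Y\otimes g]=[X,Y]\otimes fg$. The $Sp(V)$-modules $S^jV$ are irreducible, so $\{S^3V,S^jV\}=S^{j+1}V$ for $j\geq1$. Hence $L$ is generated by $L_1$.

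\Stat{(3.2) LEMMA}
{\it The space $H_2(L)$ is finite dimensional.}

\Pf Write $p=p_1$, $q=q_1$. The {\it weight} of a monomial is its degree in $q$ minus its degree in $p$. The {\it depth} of a monomial of $L_d$ is $d$ minus its weight. The depth is a Lie algebra grading of $L$, with values $\geq-2$. It is not changed by multiplication by $q$, and the part of $L$ of a given depth is a free $\CC[q]$-module with a finite basis of monomials.

\Par(3.2.1) Since $L_1$ generates $L$, the space $\Lambda^2L$ is spanned, modulo boundaries, by $L_1\wedge L$. So the part $H_2(L)_d$ of degree $d$ is a subquotient of the $Sp(V)$-module $L_1\otimes L_{d-1}$. The highest weight of a constituent of $L_1\otimes S^jV$ is the sum of the highest weight of $S^jV$ and of a weight of $L_1$. Here $j\geq d-1$, so each constituent contains a vector of weight $\geq d-4$. Therefore, if $H_2(L)_d\neq0$, its part of depth $\leq4$ is nonzero. It is enough to prove that the part of $H_2(L)$ of depth $\leq4$ is finite dimensional.

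\Par(3.2.2) We view $\Lambda^2L$ as a subspace of $L\otimes L$. Let $x,y$ be the multiplications by $q$ in the two factors, and $\nu_1,\nu_2$ the degrees in $p$ in the two factors. Let $\delta=x^2y^2(x-y)^6$. We claim that $\delta\Lambda^2L$ consists of boundaries. The computation is of the same kind as those of [2] and [8].

For $u\in q^2\CC[q]$, the element $u(q)p$ of $L$ acts on $L\otimes L$ by
\[e_u=\big(u(x)\partial_x-u'(x)\nu_1\big)+\big(u(y)\partial_y-u'(y)\nu_2\big).\]
Let $\Psi(x,y)$ be a symmetric polynomial divisible by $x^2y^2(x-y)^4$. Write $\frac12\Psi=\sum u(x)v(y)$ with $u,v\in q^2\CC[q]$, and set $E_\Psi=\sum e_ue_v$. In this sum, the terms where both operators act on the same factor cancel: their coefficients are derivatives of order $\leq2$ of $\Psi$, taken on the diagonal. There remains
\[E_\Psi=\Psi\,\partial_x\partial_y-\Psi_x\,\nu_1\partial_y-\Psi_y\,\nu_2\partial_x+\Psi_{xy}\,\nu_1\nu_2.\]
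With $s=x+y$, the Leibniz rule gives, for every $G\in L\otimes L$,
\[E_\Psi(s^2G)-2E_{s\Psi}(sG)+E_{s^2\Psi}(G)=2\,\Psi\,(1+\nu_1)(1+\nu_2)\,G.\]
Take $\Psi=x^2y^2(x-y)^4$ and $G\in(x-y)^2\Lambda^2L$. Each term of the bracket of $L$ involves at most one derivative in $q$, so $G$, $sG$ and $s^2G$ are cycles. As $L$ acts trivially on its homology, the left hand side is a boundary. The operator $(1+\nu_1)(1+\nu_2)$ is bijective on $(x-y)^2\Lambda^2L$, and the claim follows.

\Par(3.2.3) Let $Q$ be the part of depth $\leq4$ of $\Lambda^2L/\delta\Lambda^2L$, and let $e=e_{q^2}$. The operator $e$ preserves the depth and raises the degree by one. The part of $L\otimes L$ of depth $\leq4$ is a finite sum of copies of $\CC[x,y]$, and on each of them $e$ is the sum of $x^2\partial_x+y^2\partial_y$ and of the multiplication by a linear form. Such an operator preserves the ideals generated by products of $x$, $y$ and $x-y$. So $\CC[x,y]/(\delta)$ has a finite $e$-stable filtration, whose quotients are polynomial rings $\CC[v]$ on which $e(v^a)=(a+{\rm const})\,v^{a+1}$. Now $Q$ is a direct summand of a finite sum of such spaces. Therefore $\dim Q_d$ is bounded, and $e:Q_d\to Q_{d+1}$ is injective for large $d$.

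Let $Q''\subset Q'$ be the images in $Q$ of the boundaries and of the cycles. By (3.2.2), $Q'/Q''$ is the part of $H_2(L)$ of depth $\leq4$. One has $e(Q')\subset Q''$, so for large $d$
\[\dim Q'_{d+1}\ \geq\ \dim Q'_d+\dim(Q'/Q'')_{d+1}.\]
Since $\dim Q'_d$ is bounded, $(Q'/Q'')_d=0$ for large $d$.\QED

\Stat{(3.3) PROPOSITION}
{\it The Lie algebra $\g$ is finitely presented. For $k\leq2$, the functor $H^k(\g,\bullet)$ commutes with direct sums.}

\Pf For the positively graded Lie algebra $L$, the spaces $H_1(L)$ and $H_2(L)$ give the generators and the relations of a minimal presentation. So $L$ is finitely presented, and so is its finite dimensional extension $\gr\g$. Take a finite homogeneous presentation of $\gr\g$, and lift the generators to $\g$. Each relation lifts to a relation of $\g$, after adding a Lie polynomial of lower degree. Let $\tilde\g$ be the Lie algebra defined by these generators and relations, with the filtration given by the degrees of the generators. There are surjections $\gr\g\to\gr\tilde\g\to\gr\g$ whose composite is the identity, so $\tilde\g=\g$.

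It follows that the trivial module has a free resolution $(P_i)$ with $P_0$, $P_1$, $P_2$ finitely generated. For a direct sum $M=\bigoplus M_a$, the map $\bigoplus\Hom_U(P_i,M_a)\to\Hom_U(P_i,M)$ is bijective for $i\leq2$ and injective for $i=3$. This gives the second assertion.\QED

\Sec{(4) HOCHSCHILD COHOMOLOGY OF $U(\gl_r(W))$}

\noindent(4.1) We shall use the following facts. Let $W'$ be the Weyl algebra of a symplectic space $(V',\omega)$, let $\sigma\in Sp(V')$ be of finite order, and let $2k_\sigma$ be the rank of $\sigma-{\rm Id}$.

\Par(4.1.1) The cohomology $H^\bullet(W',W'_\sigma)$ is one dimensional and concentrated in degree $2k_\sigma$ ([1], and [18] for $\sigma={\rm Id}$). A finite subgroup of $Sp(V')$ which commutes with $\sigma$ acts trivially on it ([15], (2.2.2)). The homology $HH_\bullet(W')$ is concentrated in degree $\dim V'$ ([1]).

\Par(4.1.2) Assume $k_\sigma=1$. Let $\omega_\sigma$ be the pull back of $\omega$ by the projection onto the image of $\sigma-{\rm Id}$ along its kernel. If a cocycle $C\in Z^2(W',W'_\sigma)$ satisfies $C(X,Y)-C(Y,X)=\omega_\sigma(X,Y)$ for all $X,Y\in V'$, then it is not a coboundary ([15], (1.4.2) and (2.2.2)).

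\Par(4.2) \underline{Proof of Theorem 2}:

\Par(4.2.1) The map ${\rm ad}\,p_1$ is onto, so $H_1(\g)=0$. Theorem 1, with $N=1$ and $M=A^*$, then gives
\[H^1(\g,\g^*)=H^1(A,A^*)=HH_1(A)^*=HH_1(W)^*=0.\]
If $\gamma$ is a scalar $2$-cocycle of $\g$, then $x\mapsto\gamma(x,\bullet)$ is a $1$-cocycle with values in $\g^*$. It is therefore a coboundary, which means that $\gamma(x,y)=\varphi([x,y])$ for a linear form $\varphi$. So $H^2(\g)=0$.

\Par(4.2.2) One has $B=M_r^{\otimes N}\otimes W^{\otimes N}$, and $W^{\otimes N}$ is the Weyl algebra of $V^N$. A permutation $\sigma$ acts on $M_r^{\otimes N}$ as the conjugation by the permutation operator $P_\sigma$ of $(\CC^r)^{\otimes N}$. Since $M_r^{\otimes N}$ is a matrix algebra,
\[H^\bullet(B,B_\sigma)=\CC P_\sigma^{-1}\otimes H^\bullet\big(W^{\otimes N},(W^{\otimes N})_\sigma\big).\]
If $\sigma$ has cycle type $\lambda$, the rank of $\sigma-{\rm Id}$ on $V^N$ is $2n(N-\ell(\lambda))$. By (4.1.1), $H^\bullet(B,B_\sigma)$ is a line in this degree, on which the centralizer of $\sigma$ acts trivially. Each conjugacy class thus contributes one line to the invariants in (2.8.1), and (1) is proved.

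\Par(4.2.3) Restriction to $\Lambda\g$ gives $HH^\bullet(U)=H^\bullet(\g,U)$ ([4], Ch.~XIII). Symmetrization gives $U=\bigoplus_NS^N\g$ as a $\g$-module. By (3.3),
\[HH^k(U)=\bigoplus_{N\geq0}H^k(\g,S^N\g),\qquad k\leq2.\]
By (1), $H^0(\g,S^N\g)=\CC z^N$ and $H^1(\g,S^N\g)=0$. The space $H^2(\g,S^N\g)$ is zero unless $n=1$ and $N\geq2$. In that case it is one dimensional, and comes from the class of transpositions. This proves (2) and (3).\QED

\Par(4.3) {\it Remark}: Let $U_N$ be the canonical filtration of $U$. For $n=1$, (4.2.3) shows that $HH^2(U)$ is the increasing union of the subspaces $H^2(\g,U_N)$, and that
\[\dim H^2(\g,U_N)=N-1\qquad(N\geq1).\tag{4.3.1}\]
For all $n$ and $r$, one also gets $H^2(\g,\g)=0$: the Lie algebra $\gl_r(W)$ itself is rigid.

\Sec{(5) THE DEFORMED DOUBLE CURRENT ALGEBRA AND ITS UNIVERSALITY}

\noindent(5.1) In this section $n=1$, so $V$ has the basis $p,q$, with $\omega(p,q)=1$. The rational Cherednik algebra $H_N$ is the $\CC[c]$-algebra generated by $\Sigma_N$ and by $N$ copies $v\mapsto v_i$ of $V$, with the relations $\sigma v_i=v_{\sigma(i)}\sigma$ and
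\[[u_i,v_j]=c\,\omega(u,v)\,s_{ij}\quad(i\neq j),\qquad[u_i,v_i]=\omega(u,v)\Big(1-c\sum_{l\neq i}s_{il}\Big),\tag{5.1.1}\]
where the $s_{ij}$ are the transpositions. By the PBW theorem of [6], it is free over $\CC[c]$, and $H_N/cH_N=\Sigma_N*W^{\otimes N}$.

Let $\tilde H_N=H_N\otimes M_r^{\otimes N}$ and $\bar\sigma=\sigma\otimes P_\sigma$, and let $e_N$ be the average of the $\bar\sigma$. Then $\tilde H_N/c\tilde H_N=\bigoplus_\sigma B\bar\sigma$ is the smash product $\Sigma_N*B$. For $X\in M_r$, we write $X_i$ for $X$ placed in the $i$-th factor. With the matrix units $E_{ab}$, one has
\[s_{ij}=P_{ij}\,\bar s_{ij},\qquad P_{ij}=\sum_{a,b}(E_{ab})_i(E_{ba})_j.\tag{5.1.2}\]

\Par(5.2) We recall the construction of $\D$ as a limit of the algebras $e_N\tilde H_Ne_N$ ([7], [12], [9]), with a proof of flatness in the form that we need. Let $m\geq0$, and let $w$ be a word in symbols $v_a$, $X_a$ ($v\in V$, $X\in M_r$, $1\leq a\leq m$). Set
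\[\langle w\rangle_m=\Big(\sum_\iota\iota(w)\,e_N\Big)_{N\geq0}\ \in\ \prod_{N\geq0}e_N\tilde H_Ne_N,\]
where $\iota$ runs over the injections of $\{1,\dots,m\}$ into $\{1,\dots,N\}$, and acts on the subscripts. Let $\D$ be the $\CC[c]$-span of these elements. It is a subalgebra: to multiply two of them, one splits the double sum according to the coincidences between the two injections.

Fix a basis of $M_r$ containing ${\rm Id}$, and order the corresponding basis $\{Xq^ip^j\}$ of $A$. Its elements are viewed as words. For elements $a^1,\dots,a^m$ of this basis, write $\langle a^1,\dots,a^m\rangle=\langle a^1_1a^2_2\cdots a^m_m\rangle_m$, and extend this notation multilinearly.

\Stat{(5.2.1) LEMMA}
{\it The elements $\langle a^1,\dots,a^m\rangle$, with $m\geq0$ and $a^1\leq\dots\leq a^m$, form a $\CC[c]$-basis of $\D$. The algebra $\D/c\D$ embeds in $\prod_NA^{\otimes N}e_N$, and $x\mapsto\langle x\rangle$ defines an isomorphism $U\simeq\D/c\D$. The element $\langle z\rangle=(Ne_N)_N$ is central in $\D$.}

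\Pf Exchange two adjacent symbols $u_a$, $v_b$ in a word $w$. The error is given by (5.1.1). In each term containing a transposition, we use (5.1.2) and move $\bar s$ to the right, where it is absorbed by $e_N$. If $a=b$, we first split the sum over $l$: the terms with $l$ outside the image of $\iota$ make up a sum over the injections of $\{1,\dots,m+1\}$. So the error is a $\CC[c]$-linear combination of elements $\langle w'\rangle_m$ and $\langle w'\rangle_{m+1}$, where $w'$ has fewer symbols from $V$. Renumbering the subscripts does not change $\langle w\rangle_m$. By induction on the number of symbols from $V$, the given elements span $\D$.

Modulo $c$, the $N$-th component of $\langle a^1,\dots,a^m\rangle$ is $0$ for $N<m$. For $N=m$ it is $\sum_\pi(a^{\pi(1)}\otimes\dots\otimes a^{\pi(m)})e_m$. Looking at the smallest $m$ which occurs in a linear relation, we see that the given elements are independent in $\prod_NA^{\otimes N}e_N$. As the $\tilde H_N$ have no torsion, they are independent over $\CC[c]$, and $\D/c\D$ embeds in this product.

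Modulo $c$, the components of $\langle x\rangle$ are the $\Delta(x)e_N$, so we get a morphism $U\to\D/c\D$. It sends the ordered monomial $a^1\cdots a^m$ to $\langle a^1,\dots,a^m\rangle$ plus terms with smaller $m$. Hence it is bijective. The last assertion is clear.\QED

\Par(5.3) The leading cocycle $\kappa\in Z^2(\g,U)$ of $\D$ is defined by
\[[\langle x\rangle,\langle y\rangle]-\langle[x,y]\rangle\equiv c\,\kappa(x,y)\mod c^2.\]
We denote by $\Delta_N:U\to A^{\otimes N}$ the morphism which extends $\Delta$. It sends $z$ to $N$.

\Stat{(5.3.1) LEMMA}
{\it The cocycle $\kappa$ takes its values in $U_2$. For every $N\geq2$, the cocycle $\Delta_N\circ\kappa\in Z^2(\g,A^{\otimes N})$ is not a coboundary.}

\Pf For $x\in A$, let $x_i\in\tilde H_N$ be the lift given by our basis of words. By (5.1.1) and (5.1.2), there are tensors $\beta,\gamma\in A\otimes A$, depending on $x,y$ but not on $N$, such that, modulo $c^2$,
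\[[x_i,y_j]\equiv c\,\beta_{ij}\,\bar s_{ij}\quad(i\neq j),\qquad[x_i,y_i]\equiv[x,y]_i+c\sum_{l\neq i}\gamma_{il}\,\bar s_{il}.\]
So the $N$-th component of $\kappa(x,y)$ is $\sum_{i\neq j}(\beta+\gamma)_{ij}e_N$. Thus $\kappa(x,y)$ is a combination of elements $\langle a^1,a^2\rangle$, and lies in $U_2$.

Fix $N\geq2$. Choose a linear lift $\rho:B\to\tilde H_N/c^2\tilde H_N$ of the inclusion $B\subset\Sigma_N*B$, with $\rho(1)=1$ and $\rho(v_i)=v_i$. By averaging, we can assume that it commutes with the conjugations by the $\bar\sigma$. Write
\[\rho(b)\rho(b')-\rho(bb')=c\sum_\sigma C_\sigma(b,b')\,\bar\sigma.\]
By associativity, $C_\sigma\in Z^2(B,B_\sigma)$. The element $\rho(\Delta x)$ commutes with $e_N$. Modulo $c^2$, the $N$-th component of $\langle x\rangle$ is $(\rho(\Delta x)+c\,\varphi(x))e_N$, for some linear map $\varphi:\g\to B^{\Sigma_N}$. Taking commutators, we find
\[\Delta_N\circ\kappa=\sum_\sigma R(C_\sigma)+d\varphi.\]
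If this were a coboundary, then by Theorem 1 every $C_\sigma$ would be a Hochschild coboundary. Take $\sigma=s_{12}$. For $X=(u^1,\dots,u^N)$ and $Y=(v^1,\dots,v^N)$ in $V^N$, the relations (5.1.1) give
\[C_\sigma(X,Y)-C_\sigma(Y,X)=-\omega(u^1-u^2,v^1-v^2)\,P_{12}=-2\,\omega_\sigma(X,Y)\,P_{12}.\]
Restrict $C_\sigma$ to $W^{\otimes N}$, and apply to its values a linear form on $M_r^{\otimes N}$ which is equal to $-\frac12$ on $P_{12}$. We obtain a cocycle with values in $(W^{\otimes N})_\sigma$, which is not a coboundary by (4.1.2). So $C_\sigma$ is not a coboundary.\QED

\Par(5.4) The algebra $U$ is free over $\CC[z]$. Lift to $\D$ a $\CC[z]$-basis of $U$ containing $1$, the lift of $1$ being the unit, and let $z$ act on $\D$ as $\langle z\rangle$. By (5.2.1), this identifies the $c$-adic completion of $\D$ with $U[[c]]$, as a module over $\CC[z][[c]]$. Its product becomes $\sum_{s\geq0}c^sm_s$, where $m_0$ is the product of $U$ and all the $m_s$ are $\CC[z]$-bilinear. The class of $m_1$ in $HH^2(U)=H^2(\g,U)$ is that of $\kappa$. Given $f\in\hbar\,\CC[z][[\hbar]]$, we define $\D_f$ as $U[[\hbar]]$ with the product
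\[a*_fb=\sum_{s\geq0}f^s\,m_s(a,b).\]
It is associative, since the $m_s$ are $\CC[z]$-bilinear.

\Par(5.5) \underline{Proof of Theorem 3}:

\Par(5.5.1) Let $g\in\CC[z]$ be such that $g\kappa$ is a coboundary. Applying $\Delta_N$ and using (5.3.1), we get $g(N)=0$ for all $N\geq2$, so $g=0$. Therefore $\kappa,z\kappa,\dots,z^{N-2}\kappa$ give $N-1$ independent classes in $H^2(\g,U_N)$. By (4.3.1), they form a basis of this space. Taking the union over $N$, we obtain (1).

\Par(5.5.2) Let $*$ be a formal deformation of $U$. Assume that $*$ and $*_f$ agree modulo $\hbar^s$; this is true for $s=1$ and $f=0$. Their difference at order $s$ is a Hochschild cocycle. By (1), it is the sum of $g\,m_1$, with $g\in\CC[z]$, and of a coboundary. We remove the coboundary by an equivalence of the form ${\rm Id}+\hbar^s\varphi$. Then we replace $f$ by $f+\hbar^sg$, which adds $\hbar^sg\,m_1$ to $*_f$ modulo $\hbar^{s+1}$. The two products now agree modulo $\hbar^{s+1}$. The successive series $f$ and the successive equivalences converge $\hbar$-adically, so $*$ is equivalent to some $*_f$.

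\Par(5.5.3) Let $\Theta$ be an equivalence from $*_f$ to $*_{f'}$, and assume that $f\equiv f'$ modulo $\hbar^s$. If $\Theta={\rm Id}+\hbar^t\varphi+\cdots$ with $t<s$, then $\varphi$ is a derivation of $U$. By Theorem 2, $\varphi={\rm ad}\,u$ for some $u\in U$. Composing $\Theta$ with the conjugation by $1-\hbar^tu$ in $\D_{f'}$, we raise $t$. So we can assume that $\Theta\equiv{\rm Id}$ modulo $\hbar^s$. Let $f_s$, $f'_s$ be the coefficients of $\hbar^s$ in $f$, $f'$. Comparing the terms of order $s$, we see that $(f_s-f'_s)m_1$ is a coboundary, so $f_s=f'_s$ by (1). By induction, $f=f'$.\QED

\Stat{(5.6) COROLLARY}
{\it Let $n=1$, and consider any formal deformation of $U$. Let $f(z,\hbar)$ be the series attached to it by Theorem 3. For every $N$, the morphism $\Delta_N$ lifts to a surjection from this deformation onto the $\hbar$-adic completion of the spherical algebra $e_N\tilde H_Ne_N$ with parameter $c=f(N,\hbar)$.}

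\Pf The projection of $\D$ on its $N$-th component sends $\langle z\rangle$ to $N$, so it induces such a morphism on $\D_f$. Modulo $\hbar$, this is $\Delta_N:U\to B^{\Sigma_N}$. It is onto, as one sees from the elements $\langle a^1,\dots,a^N\rangle$, and we conclude by completeness.\QED

\Par(5.7) {\it Remark}: In [5], the gauge theory and the M2-brane algebra have to be constructed for all the superalgebras $\gl_{r+R|R}$, compatibly in $R$, before they can be compared. Theorem 3 removes this requirement. Any formal deformation of $U$, given for a single value of $r$, is one of the $\D_f$, and by (5.6) it automatically has the quotients which correspond to a finite number of branes.

\bigskip\bigskip
\noindent{\bf References}
\medskip

\begingroup
\parindent=0pt \parskip=3pt

[1] Alev J., Farinati M.A., Lambre T., Solotar A.L.: Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini, J. Algebra 232 (2000), 564--577.

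[2] Billig Y., Futorny V.: Classification of irreducible representations of Lie algebra of vector fields on a torus, J. reine angew. Math. 720 (2016), 199--216.

[3] Bre\v sar M., Chebotar M.A., Martindale W.S.: Functional Identities, Birkh\"auser, Basel, 2007.

[4] Cartan H., Eilenberg S.: Homological Algebra, Princeton Univ. Press, 1956.

[5] Costello K.: Holography and Koszul duality: the example of the M2 brane, arXiv:1705.02500.

[6] Etingof P., Ginzburg V.: Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, Invent. Math. 147 (2002), 243--348.

[7] Etingof P., Kalinov D., Rains E.: New realizations of deformed double current algebras and Deligne categories, arXiv:2005.13604.

[8] Feigin B., Kanel-Belov A., Khoroshkin A.: On Noetherianity of tensor modules and homology of subalgebras of vector fields, arXiv:2211.08510.

[9] Gaiotto D., Rap\v c\'ak M., Zhou Y.: Deformed double current algebras, matrix extended $\mathcal W_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection, arXiv:2309.16929.

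[10] Goodwillie T.: On the general linear group and Hochschild homology, Ann. of Math. 121 (1985), 383--407.

[11] Guay N.: Affine Yangians and deformed double current algebras in type A, Adv. Math. 211 (2007), 436--484.

[12] Kalinov D.: Deformed double current algebras via Deligne categories, arXiv:2101.08317.

[13] Lascoux A.: Syzygies des vari\'et\'es d\'eterminantales, Adv. Math. 30 (1978), 202--237.

[14] Loday J.-L., Quillen D.: Cyclic homology and the Lie algebra homology of matrices, Comment. Math. Helv. 59 (1984), 565--591.

[15] Pinczon G.: On two theorems about symplectic reflection algebras, Lett. Math. Phys. 82 (2007), 237--253.

[16] Procesi C.: The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.

[17] Sharapov A., Skvortsov E.: Formal higher-spin theories and Kontsevich--Shoikhet--Tsygan formality, arXiv:1702.08218.

[18] Sridharan R.: Filtered algebras and representations of Lie algebras, Trans. Amer. Math. Soc. 100 (1961), 530--550.

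[19] Tsygan B.: The homology of matrix Lie algebras over rings and the Hochschild homology, Russian Math. Surveys 38 (1983), no.~2, 198--199.

\endgroup

\end{document}
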